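\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\QED}{{\hfill$\Box$\medskip}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OO}{\mathcal O}

\begin{document}
\begin{center}
{\Large \bf The Yamabe invariant in high dimensions\\[2mm] and the fundamental group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}
\begin{abstract}
Let $\pi$ be any finite group, or more generally any group of finite virtual
cohomological dimension. We prove that a closed manifold of sufficiently large
dimension with fundamental group $\pi$ has non-negative Yamabe invariant,
provided that it is spin or has non-spin universal cover. In every dimension
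$n\geq 5$ we reach the same conclusion for inessential manifolds of these two
kinds, and for spin manifolds with abelian fundamental group. We also prove that
for $n\geq 5$ the negative part of the Yamabe invariant is a homotopy invariant.
\end{abstract}

\section{Introduction}

On a closed surface the Gauss-Bonnet formula tells how much negative curvature
the topology forces on a metric. In higher dimensions the corresponding
quantity for the scalar curvature is the {\it Yamabe invariant} of Kobayashi
\cite{Kobayashi} and Schoen \cite{Schoen}. For a closed connected smooth
manifold $M$ of dimension $n\geq 3$ it is
$$Y(M)=\sup_{\cal C}\ \inf_{g\in{\cal C}}\
\frac{\int_M s_g\ dvol_g}{(Vol_g(M))^{(n-2)/n}},$$
where ${\cal C}$ runs over the conformal classes. It is positive exactly when
$M$ carries a metric of positive scalar curvature. We write
$Y^-(M)=\min\{Y(M),0\}$.

In dimension four LeBrun \cite{LeBrun} found many simply connected manifolds
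with $Y<0$. Petean \cite{Petean} proved that there are none in dimensions
$n\geq5$. Botvinnik and Rosenberg \cite{BR} extended this to finite fundamental
groups whose Sylow subgroups are all abelian, assuming either that the universal
cover is not spin, or that $M$ is spin and the group has odd order. They also
treated abelian groups when the universal cover is not spin, free abelian groups,
and groups of homological dimension at most four (under a further condition in
the spin case). Later work has given lower bounds for positive Yamabe invariants
\cite{ADH}. In the opposite direction, the recent preprint \cite{OpenAI} proves
an inequality conjectured by Gromov, by which $Y(M)<0$ whenever $M$ has non-zero
simplicial volume. We will not use that inequality in our proofs.

We will be concerned with arbitrary finite groups. Call $M$ {\it totally
non-spin} if its universal cover is not spin; such an $M$ need not be
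orientable. We will prove:

\begin{theorem}
Let $\pi$ be a group of finite virtual cohomological dimension. There is a number
$n(\pi)$ such that $Y(M)\geq0$ for every closed connected manifold $M$ of
dimension at least $n(\pi)$, with fundamental group $\pi$, which is spin or
totally non-spin. If $\pi$ is finite one can take
$n(\pi)=5\,|\pi|^{\log_2|\pi|}$.
\end{theorem}

For the trivial group this is Petean's theorem. For groups of odd order every
manifold is either spin or totally non-spin. The theorem also applies to
polycyclic groups, arithmetic groups and mapping class groups.

In two situations we can reach all dimensions $n\geq5$. Recall that $M$ is
{\it inessential} if its fundamental class has zero image in $H_n(B\pi;\Z^w)$,
where $\pi=\pi_1(M)$ and the coefficients are twisted by $w=w_1(M)$.

\begin{theorem}
Let $M$ be a closed connected manifold of dimension $n\geq5$. Then $Y(M)\geq0$ in
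each of the following cases.

(a) $M$ is inessential, and is spin or totally non-spin.

(b) $M$ is spin, and for every prime $p$ the group $\pi_1(M)$ has an abelian
subgroup of finite index prime to $p$.
\end{theorem}

Part (b) covers all abelian groups and all finite groups with abelian Sylow
subgroups, so it removes the assumption of odd order from \cite{BR}. By
\cite[Proposition 3.1]{BR} our conclusions can be restated as follows.

\begin{corollary}
For the manifolds of Theorems 1 and 2,
$$\inf_g\int_M|s_g|^{n/2}\,dvol_g=0 .$$
\end{corollary}

The method also gives information when the invariant is negative. Here there is
no assumption on the fundamental group or on spin structures.

\begin{theorem}
Let $f:N\to M$ be a map of degree one between closed connected manifolds of
dimension $n\geq5$, with $f^*w_i(M)=w_i(N)$ for $i=1,2$. Then
$Y^-(M)\geq Y^-(N)$. In particular $Y^-$ is a homotopy invariant in dimensions
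$n\geq5$.
\end{theorem}

The degree is taken with twisted coefficients if the manifolds are not orientable.
Note that $Y$ itself is not a homotopy invariant, as Hitchin's exotic spheres show
\cite{Hitchin}, and that $Y^-$ is not one in dimension four \cite{LeBrun}.

As in \cite{Petean,BR}, we look for good representatives of cobordism classes.
Ours carry local circle actions which preserve certain submanifolds of codimension
two. Such submanifolds can be cut out of a cobordism without losing the local
actions. This lets us argue by induction on the order of a $p$-group, without
computing its homology.

\section{T-structures and cobordism}

The aim of this section is to set up the notion of a collapsible cobordism class
and the operations which preserve it.

By a {\it T-structure} on a closed manifold $N$ we mean finitely many smooth
functions $\phi_\alpha\geq0$ without a common zero, together with a smooth circle
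action on each $U_\alpha=\{\phi_\alpha>0\}$. Each action must have nowhere dense
fixed set and leave every $\phi_\beta$ invariant, and the actions must commute on
the overlaps. This is a special case of the notion due to Cheeger and Gromov
\cite{CG}. Paternain and Petean proved that {\it a closed manifold of dimension at
least three with a T-structure has non-negative Yamabe invariant}
\cite[Theorem B and Proposition 7.1]{PP}.

Sections $s_1,\dots,s_r$ of complex line bundles $L_1,\dots,L_r$ over $N$ are
{\it in general position} if every subfamily $(s_i)_{i\in I}$ is transverse to the
zero section of $\bigoplus_{i\in I}L_i$. A T-structure is {\it adapted} to such
sections if each of its actions lifts to a linear action on each $L_i$ for which
$s_i$ is invariant. The lifts are unique, and therefore commute.

\begin{lemma}
Consider a T-structure adapted to $s_1,\dots,s_r$, and let $D$ be the common zero
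set of the $s_i$, $i\in I$. After a $C^0$-small change of the sections and a change
of the $\phi_\alpha$, we have an adapted T-structure with the following form near
$D$. A neighborhood of $D$ is a disc bundle in $\bigoplus_{i\in I}L_i|_D$, on which
the actions are linear and the $L_j$ are pulled back from $D$. The $s_i$, $i\in I$,
are the tautological sections. The remaining $s_j$ and all the $\phi_\alpha$ are
pulled back from $D$.
\end{lemma}

Proof: We can shrink the cover by composing each $\phi_\alpha$ with a function that
vanishes on a small interval $[0,\delta]$. Choose a metric on $N$ and Hermitian
metrics and connections on the $L_j$. For each $\alpha$ in turn, average them over
the $\alpha$-th action, and patch with the previous ones by a cut-off function of
$\phi_\alpha$. The actions commute and preserve the $\phi_\beta$, so the result is
invariant under every action on the shrunken cover.

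The exponential map and radial parallel transport now give equivariant coordinates
$(y,v)$ near $D$, with $y\in D$ and $v=(v_i)\in\bigoplus_{i\in I}L_i$, in which
$ds_i=dv_i$ along $D$. Put $s_j^0=v_j$ for $j\in I$ and $s_j^0=s_j(y,0)$ otherwise.
Replace $s_j$ by
$$s_j^0+\kappa(|v|/\epsilon)(s_j-s_j^0),$$
where $\kappa=0$ on $[0,1]$ and $\kappa=1$ on $[2,\infty)$. On
$\{|v|\leq2\epsilon\}$ the difference from $s_j^0$ is $O(\epsilon)$, and so is its
$y$-derivative. Its $v$-derivative is bounded, and is $O(\epsilon)$ if $j\in I$. Up
to $O(\epsilon)$, the Jacobian of a subfamily at a common zero is then block
triangular, with uniformly surjective diagonal blocks. So general position persists
for small $\epsilon$. Finally, compose the $\phi_\alpha$ with a radial map which
sends $\{|v|\leq\epsilon\}$ to $D$ and is the identity for $|v|\geq2\epsilon$.

\QED

\begin{lemma}
Suppose that $N$ has a T-structure adapted to sections $s_1,\dots,s_r$ of
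$L_1,\dots,L_r$. Then it has one adapted to sections of
$L_1\otimes L_2,L_3,\dots,L_r$, the last $r-2$ of which are $C^0$-close to
$s_3,\dots,s_r$.
\end{lemma}

Proof: Apply Lemma 1 with $I=\{1,2\}$, and put $\rho=|v|$. After rescaling, the
normal form holds for $\rho\leq4$. Choose a small section $\sigma$ of
$L_1\otimes L_2|_D$, in general position with $s_3,\dots,s_r$ on $D$. Define
$s=s_1s_2$ for $\rho\geq2$ and outside the tube, and
$$s=v_1v_2-(1-\kappa(\rho))\,\sigma(y)\qquad\mbox{for }\rho\leq2 .$$
At points with $0<\rho\leq2$ the $v$-derivative of $s$ is onto, while the other
sections do not depend on $v$. On $D$ we have $s=-\sigma$. Hence $s,s_3,\dots,s_r$
are in general position.

Discard the old actions on $\{\rho\leq2\}$, by multiplying the $\phi_\alpha$ by a
function of $\rho$. On $\{\rho<3\}$ add the action
$(v_1,v_2)\mapsto(zv_1,z^{-1}v_2)$, with a suitable function of $\rho$ as its $\phi$.
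It commutes with the old actions and preserves all the sections and functions.

\QED

Let $\theta$ be one of $SO$, $Spin$, $Spin^c$, and let $E$ be a real vector bundle
over a space $B$. We denote by $\Omega_n^\theta(B,E)$ the cobordism group of maps
$f:N\to B$, where $N$ is a closed $n$-manifold with a $\theta$-structure on
$TN\oplus f^*E$. Up to a shift, it is the reduced $\theta$-cobordism of the Thom space
of $E$. Each element has a fundamental class in $H_n(B;\Z^{w_1(E)})$. For
$\theta=Spin^c$ we write $K$ for the determinant line bundle over $N$.

A {\it marking} of $B$ is a list, possibly empty, of Hermitian line bundles
$L_1,\dots,L_r$ over $B$ with continuous sections $\tau_1,\dots,\tau_r$. A smooth
section $s_i$ of $f^*L_i$ is {\it admissible} if
$$\mbox{Re}\,\langle s_i,f^*\tau_i\rangle>0\qquad\mbox{wherever }|f^*\tau_i|\geq1 .$$
This condition is convex and $C^0$-open, and any section close to $f^*\tau_i$
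satisfies it.

We call a class in $\Omega^\theta_n(B,E)$ {\it collapsible} if it has a representative
with a T-structure adapted to admissible sections $s_1,\dots,s_r$. When
$\theta=Spin^c$, we require the list of sections to contain in addition a section of
$K$. The collapsible classes form a subgroup. A map of spaces under which $E$ and the
marking pull back to the given ones sends collapsible classes to collapsible classes.

The next lemma is the one which lets us cut out submanifolds. It is a geometric form
of the Gysin sequence in cobordism \cite{CF}.

\begin{lemma}
(a) Let $B$ be marked by $L_1,\dots,L_r$, and put
$$B^\circ=\{(b,u):u\in (L_r)_b,\ |u|=1,\
\mbox{\rm Re}\,\langle u,\tau_r(b)\rangle>0\mbox{ if }|\tau_r(b)|\geq1\}.$$
Mark $B^\circ$ by the pull-backs of $L_1,\dots,L_{r-1}$ and their sections. A class in
$\Omega_n^\theta(B^\circ,E)$ is collapsible if its image in $\Omega_n^\theta(B,E)$ is.

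(b) A class in $\Omega_n^{Spin}(B,E)$ is collapsible if its image in
$\Omega_n^{Spin^c}(B,E)$ is.
\end{lemma}

Proof: (a) Let $M\to B^\circ$ represent the class. Let $f:W\to B$ be a cobordism from
$M$ to a manifold $N$ with an adapted T-structure, put in the form of Lemma 1 along
the zero set of $s_r$. Extend the sections from $N$ to admissible sections on $W$ in
general position, with $s_r=u$ on $M$. Let $D\subset W$ be the zero set of $s_r$, so that
$\partial D\subset N$. Choose a thin tubular neighborhood $\nu\subset L_r|_D$ of $D$ which
extends the one in $N$. As in Lemma 1, we can assume that on $\nu$ the other sections are
pulled back from $D$.

The complement of the interior of $\nu$ maps to $B^\circ$ by $(f,s_r/|s_r|)$. It is a
cobordism from $M$ to
$$N'=(N\setminus\mbox{int}\,\nu)\cup S(\nu),$$
where $S(\nu)$ is the circle bundle over $D$. Near the rounded corner, $N'$ is the product
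of $S(\nu)|_{\partial D}$ with an interval. Use the old actions on the first piece and the
rotation of the fibers on the second, letting them overlap along this interval. They
commute by Lemma 1, and they preserve the remaining sections.

(b) The proof is the same, with $K$ in place of $L_r$. Indeed, a $Spin^c$ structure with a
nowhere vanishing section of $K$ is a spin structure.

\QED

We will use the transfer of Becker and Gottlieb \cite{BG} in the following form. {\it If
$B'\to B$ is a bundle with compact structure group, whose fiber is a closed manifold with
Euler characteristic prime to $p$, then $\Omega^\theta_*(B',E)\to\Omega^\theta_*(B,E)$ is onto
after localizing at $p$.} This holds because the transfer followed by the projection is
multiplication by the Euler characteristic in homology.

From now on $\CP^j$ has the $Spin^c$ structure with $K=\OO(1)$ if $j$ is even, and with
$K=\OO(2)$ if $j$ is odd. On $\RP^{2j}$ we write $\OO(1)$ for the complexification of the
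canonical real line bundle $\ell$.

\begin{lemma}
The following manifolds $f:N\to B$ represent collapsible classes.

(a) A bundle over a manifold $Z$, such that $f$ and $K$ come from $Z$. The fiber is either
$\CP^{2k}$, $k\geq1$, with structure group generated by conjugation, or $\HP^2$ with structure
group $PSp(3)$.

(b) A product $P\times Z$, with $P=\CP^j$ or $\RP^{2j}$ and $j\geq1$, with the following
properties. Each $f^*L_i$, and $K$, is the external tensor product of some $\OO(a_i)$,
$a_i\geq0$, with a bundle over $Z$. The section $f^*\tau_i$ comes from $Z$ if $a_i=0$, and vanishes
if $a_i>0$. The sum of all the $a_i$ is at most $j+1$ for $\CP^j$, and at most $j$ for $\RP^{2j}$.
\end{lemma}

Proof: (a) We choose the sections on $Z$, so it is enough to find a T-structure tangent to the
fibers. In the first case a circle in $SO(2k+1)$ commutes with conjugation and acts on $N$. In the
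second case, the quotient of $PSp(3)$ by the normalizer of a maximal torus has Euler characteristic
one. By the transfer, we can change $Z$ by a cobordism so that the structure group reduces to this
normalizer. Cover $Z$ by trivializing open sets, and over each of them let a circle of the maximal
torus act on the fibers. These actions commute.

(b) Write $P$ as the projective space of $\C^j\oplus\C$ or of $\C^j\oplus\mathbb R$, and let the circle
act on $\C^j$ by scalars. The $j+1$, respectively $j$, complex coordinates are sections of $\OO(1)$ in
general position. Each is invariant for a suitable lift of the action. Add sections in general position
of the bundles over $Z$, admissible when $a_i=0$. Now apply Lemma 2 repeatedly to form the tensor
products. When $a_i>0$ every section is admissible.

\QED

\section{Cobordism classes which vanish in homology}

The aim of this section is the proof of the following theorem. It is modelled on the results of Stolz
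and Jung for positive scalar curvature (see \cite{RS,Fuhring}, and \cite{BPR} for a $Spin^c$ version). In
those results the $ko$-homology class of a spin manifold has to vanish. Here ordinary homology is enough.

\begin{theorem}
Let $B$ be a marked CW complex with a vector bundle $E$, and let $\theta$ be $SO$, $Spin$ or $Spin^c$.
Every element of $\Omega_n^\theta(B,E)$ with zero fundamental class is collapsible.
\end{theorem}

We need to recall some facts. Here $X$ is any CW complex.

\medskip\noindent
(F1) Localized at 2, the map $\Omega^{Spin}_*(X)\to ko_*(X)$ is onto \cite{ABP}. Its kernel consists of the
total spaces of $\HP^2$-bundles with structure group $PSp(3)$, mapped to $X$ through their base \cite{Stolz}.

\medskip\noindent
(F2) The ring $\Omega_*^{Spin}[\frac12]$ is polynomial on a $K3$ surface and on total spaces of such
$\HP^2$-bundles, one in each dimension $4i\geq8$ \cite[Proposition 4.2]{KS}. Also
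$\Omega_*^{Spin}(X)[\frac12]\cong\Omega_*^{SO}(X)[\frac12]$.

\medskip\noindent
(F3) Localized at 2, the spectrum $MSO$ is a wedge of Eilenberg-MacLane spectra, and $\Omega^{SO}_*$ modulo
torsion is polynomial on the $\CP^{2k}$. All torsion in $\Omega_*^{SO}$ has order two. It is generated by the
hypersurfaces dual to $w_1$ in products of manifolds $\CP^{2k}$, $P(m,2k)$ and $Q(m,2k)$, with $m$ odd and
$k\geq1$ \cite{Wall,CF}. Each of these three is a $\CP^{2k}$-bundle as in Lemma 4(a), over a base whose $w_1$ is
the reduction of an integral class.

\medskip
Proof of Theorem 4: By Lemma 3(b) we can assume that $\theta$ is $SO$ or $Spin^c$. It is enough to show that the
class is collapsible after inverting 2, and also after localizing at 2.

Let $X$ be the Thom space of $E$, and regard the class as an element $x\in\Omega^\theta_*(X)$ which vanishes in
$H_*(X;\Z)$. We will represent $x$ by bundles and products, whose maps to $X$ are constant along the fibers. One
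recovers the original class by making the map on the base transverse to $B\subset X$ and taking the inverse image.
This does not change the fibers, so Lemma 4 will apply.

We first describe $R_*=\Omega^{Spin^c}_*(X)$. Let $R^{(j)}_*$ be the cobordism group of $Spin^c$ manifolds over $X$
with $K$ induced from $\CP^j$. It is represented by $MSpin\wedge\Sigma^{-2}\CP^{j+1}$. These theories filter $R_*$,
with $j$-th layer $\Omega^{Spin}_{*-2j}(X)$. Multiplication by $\CP^j$ maps $R^{(0)}_*$ to $R^{(j)}_*$, and on the top
layer it is multiplication by $1$ or $2^j$. Multiplication by $\CP^{2i}$ maps $R^{(1)}_*$ to $R^{(2i+1)}_*$, and on the
top two layers it is multiplication by $1$ and by $2i+1$. By the five lemma,
\begin{equation}\label{odd}
R_*=\bigoplus_{j\geq0}\CP^j\times\Omega^{Spin}_{*-2j}(X)\qquad\mbox{after inverting 2,}
\end{equation}
\begin{equation}\label{two}
R_*=\bigoplus_{i\geq0}\CP^{2i}\times R^{(1)}_{*-4i}\qquad\mbox{after localizing at 2.}
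\end{equation}

{\it Inverting 2.} By (F2), (\ref{odd}) and Lemma 4(b), we can assume that $x$ is a spin class. We claim that the
polynomial generators $Q_1,Q_2,\dots$ of $\Omega_*^{Spin}[\frac12]$ can be chosen with T-structures. For $i\geq2$ this
follows from (F2) and Lemma 4(a). The group $\Omega_4^{Spin^c}[\frac12]$ is detected by the signature and $c_1(K)^2$,
so in it
$$[K3]=-16\,[\CP^2]+2\,[\CP^1\times\CP^1].$$
Lemmas 4(b) and 3(b) then provide $Q_1$.

By the theory of Baas \cite{Baas}, spin cobordism with singularities $Q_1,Q_2,\dots$ becomes ordinary homology after
inverting 2. So some $2^ax$ is represented by a closed manifold $N=\bigcup N_i$, whose pieces meet along faces and have
compatible collars and product decompositions
$$\bigcap_{i\in I}N_i=Z_I\times\prod_{i\in I}Q_i .$$
On $N_i$ the map to $X$ is constant along $Q_i$. We achieve transversality to $B$, and choose the sections, by working on
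the $Z_I$ by descending induction on $|I|$. The sections are then constant along the $Q_i$ as well.

Use the collars to enlarge $N_i$ to an open set $\{\psi_i>0\}$, where $\psi_i$ depends only on the collar coordinates. On
this set take the T-structure of the factor $Q_i$, with its functions multiplied by $\psi_i$. Actions coming from
different factors commute. We obtain an adapted T-structure.

\medskip
{\it Localizing at 2, $\theta=Spin^c$.} Let $\alpha:R_*\to ku_*(X)$ be the Atiyah-Bott-Shapiro orientation, which is
multiplicative. On $R^{(1)}_*$ it is induced by
$$MSpin\wedge\Sigma^{-2}\CP^2\longrightarrow ko\wedge\Sigma^{-2}\CP^2\longrightarrow ku ,$$
and the second map is an equivalence by Wood's theorem. (Both sides have mod 2 cohomology ${\cal A}/\!/E(1)$, generated
by the bottom class.) Apply (F1) to $X_+\wedge\CP^2$. We see that $\alpha$ is onto, and that its kernel on $R_*^{(1)}$
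consists of $\HP^2$-bundles with $K$ coming from the base.

The kernel of $ku_*(X)\to H_*(X;\Z)$ consists of the multiples of the Bott element $\alpha[\CP^1]$. After subtracting a
class $\CP^1\times z$ we can therefore assume that $\alpha(x)=0$. By (\ref{two}),
$$x=x_0+\sum_{i\geq1}\CP^{2i}\times z_i,\qquad x_0\in R_*^{(1)} .$$
The index of our $Spin^c$ structure on $\CP^{2i}$ is $\chi(\CP^{2i},\OO(-i))=0$. Hence $\alpha(x_0)=0$, and $x_0$ is an
$\HP^2$-bundle. All the terms are collapsible by Lemma 4.

\medskip
{\it Localizing at 2, $\theta=SO$.} Taking total spaces of $\CP^{2k}$-bundles defines a transformation of homology theories
$$\Psi:S_*(X)=\bigoplus_{k\geq1}\Omega^{SO}_{*-4k}(X\times B\Z_2)\longrightarrow\Omega_*^{SO}(X).$$
When $X$ is a point, $\Psi$ is split onto in positive degrees. Indeed, by (F3) the products of the $\CP^{2k}$ are in its
image, and each torsion generator is a bundle over a hypersurface dual to $w_1$ in the base. Such a hypersurface has order at
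most two in $\Omega_*^{SO}(B\Z_2)$, as one sees by cutting the base along it.

It follows that $\Psi$ maps onto the terms $E^2_{a,b}$, $b>0$, of the Atiyah-Hirzebruch spectral sequence of
$\Omega^{SO}_*(X)$. The spectral sequence of $S_*(X)$ collapses by (F3). So the image of $\Psi$ contains the kernel of
$\Omega_*^{SO}(X)\to H_*(X;\Z)$, and Lemma 4(a) completes the proof.

\QED

\section{The cobordism groups of a finite $p$-group}

In this section we prove the main step towards Theorem 1. If a compact Lie group $H$ acts on $X$, we write
$X_H=EH\times_HX$. Equivariant bundles and sections on $X$ define bundles and sections on $X_H$. Throughout the section,
either $\theta=Spin^c$ and $E=0$, or $\theta=SO$ and $E$ is an equivariant real line bundle. We omit $\theta$ and $E$ from
the notation.

\begin{theorem}
Let $H$ be a finite $p$-group and $d,r\geq0$. There is a number $n_0(H,d,r)$ with the following property. Let $X$ be a finite
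simplicial $H$-complex of dimension at most $d$, and let $X_H$ be marked by $r$ equivariant line bundles with equivariant
sections. Then every element of $\Omega_n(X_H)$, $n\geq n_0(H,d,r)$, is collapsible.
\end{theorem}

Proof: We use induction on $|H|$. For the trivial group, Theorem 4 shows that we can take $n_0=d+1$.

Otherwise choose a central subgroup $C\subset H$ of order $p$, and identify it with the $p$-th roots of unity. Put
$$\widehat H=(H\times S^1)/\{(c,c^{-1}):c\in C\}.$$
Then $S^1$ is central in $\widehat H$, and $\widehat H/S^1=H/C$. There is a character $\omega$ of $\widehat H$ with kernel $H$,
given on $S^1$ by $\omega(z)=z^p$.

Replace $X$ by its barycentric subdivision, and let $F$ be the fixed set of $C$. Write $F=F_+\sqcup F_-$, where $F_-$ is the part
over which $C$ acts non-trivially on $E$. Note that $F_-$ is empty unless $p=2$ and $\theta=SO$. Let $x\in\Omega_n(X_H)$.

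\medskip
{\it Step 1: enlarging the space.} Let $\widehat H$ act on $F_+$ through $H/C$, and on the unit disc $D^2$ through $\omega$. Then
$\widehat H\times_HF_+=F_+\times S^1$, and we can form
$$\widehat X=(\widehat H\times_HX)\cup(F_+\times D^2),\qquad B=\widehat X_{\widehat H}.$$
The space $B$ contains $(\widehat H\times_HX)_{\widehat H}\simeq X_H$. Let $\widehat x\in\Omega_n(B)$ be the image of $x$.

For this to make sense we have to extend the bundles. Over $F$ the group $C$ acts on $L_i$ by $z^{a_i}$, where
$a_i\in\{0,\dots,p-1\}$ is locally constant and $H$-invariant. The section $\tau_i$ vanishes where $a_i\neq0$. Let $S^1$ act on
$L_i|_{F_+}$ by $z^{a_i}$, and trivially on $E|_{F_+}$. Pull these $\widehat H$-bundles and the $\tau_i$ back to $F_+\times D^2$, and
glue them to the induced ones on $\widehat H\times_HX$.

We also add a new bundle to the marking. Let $L_{r+1}=\widehat X\times\C$, with $\widehat H$ acting on $\C$ by $\omega$. Let
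$\tau_{r+1}[g,y]=\omega(g)$ on $\widehat H\times_HX$, and let $\tau_{r+1}$ be the projection to $D^2$ on $F_+\times D^2$.

Since $\widehat H$ acts transitively on the unit circle with stabilizer $H$, the space $B^\circ$ of Lemma 3(a) is homotopy equivalent,
as a marked space, to $X^\circ_H$, where
$$X^\circ=\{|\tau_{r+1}|<1\}\cup\{\mbox{Re}\,\tau_{r+1}>0\}\subset\widehat X .$$
This set is the union of $F_+\times\mbox{int}\,D^2$ with the product of $X$ and an open half circle. Projection is an $H$-equivariant
retraction $X^\circ\to X$. The bundle $E$ and the first $r$ bundles and sections on $X^\circ$ are isomorphic to their pull-backs from
$X$. By Lemma 3(a), it is therefore enough to prove that $\widehat x$ is collapsible.

\medskip
{\it Step 2: an Euler class supported on the fixed set.} Put
\begin{equation}\label{km}
q=(p-1)r+p+2,\qquad k=\max\{d+1,q\},\qquad m=k|H|/p .
\end{equation}
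Let $V$ be the sum of $k$ copies of $\mbox{Ind}_C^H\C$, where $C$ acts on $\C$ by scalars. It has complex dimension $m\geq q$. We extend
it to a representation of $\widehat H$ by letting $S^1$ act by scalars. Let $e\in MU^{2m}(B)$ be its Euler class. Complex cobordism
classes act on $\Omega_*$ by cap product.

The stabilizer of a vertex of $X\setminus F$ meets $C$ trivially, so it fixes a non-zero vector of $\mbox{Ind}_C^H\C$. If the vertex is
the barycenter of an $i$-simplex, send it to such a vector in the $(i+1)$-st summand of $V$. Do this equivariantly, send the vertices of
$F$ to zero, and extend linearly. The vertices of a simplex go to different summands. We thus obtain an equivariant map $X\to V$ which
vanishes exactly on $F$.

The class $e\cap x$ is represented by the zero set of a small perturbation of this section, so it comes from $F_H$. It follows that
$e\cap\widehat x$ is the image of a class $y\in\Omega_{n-2m}({\cal F})$, where
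$${\cal F}=(F_+\times\{0\})_{\widehat H}\sqcup(F_-)_H\longrightarrow B .$$

{\it Step 3: there is a collapsible $x'\in\Omega_n({\cal F})$ with $e\cap x'=y$.} The idea comes from Duflot's theorem on the depth of group
cohomology \cite{Duflot}, as proved by Broto and Henn \cite{BH}.

We treat each component of ${\cal F}$ separately, and keep the name ${\cal F}$ for it. Over $F_+$ put ${\bf P}=BS^1=\CP^\infty$ and
$P_j=\CP^j$. Over $F_-$ put ${\bf P}=BC=\RP^\infty$ and $P_j=\RP^{2j}$. Multiplication by the central subgroup, which acts trivially on the
fixed set, defines a map
$$\mu:{\bf P}\times{\cal F}\longrightarrow{\cal F}$$
that is the identity on $P_0\times{\cal F}$. We have
$$\mu^*V=\OO(1)\boxtimes V,\qquad \mu^*L_i=\OO(a_i)\boxtimes L_i ,$$
where $a_{r+1}=p$ over $F_+$ and $a_{r+1}=0$ over $F_-$. The section $\mu^*\tau_i$ comes from the second factor if $a_i=0$, and vanishes
otherwise. Also $\mu^*E$ is $E$ in the first case and $\ell\boxtimes E$ in the second. Since $\ell$ is the orientation bundle of $\RP^{2j}$,
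in both cases $\mu_*(P_j\times z)$ is defined for every $z\in\Omega_*({\cal F})$.

The $a_i$ and the degree of $K$ on $P_j$ add up to at most $q$. By Lemma 4(b), $\mu_*(P_j\times z)$ is collapsible for $j\geq m$.

Let $t$ be the Euler class of $\OO(1)$. In $MU^*(\CP^\infty\times BU(m))=MU^*(BU(m))[[t]]$ the Euler class of $\OO(1)\boxtimes V$ is
$$t^m+\sum_{i\geq0}t^i\gamma_i ,$$
where the $\gamma_i$ vanish on the base point of $BU(m)$. Say that $z$ has filtration at most $s$ if it comes from the $s$-skeleton of
${\cal F}$. Cap product with $\gamma_i$ lowers the filtration.

The class $t^i\cap P_j$ is represented by a linear subspace. In the real case it is $\pm P_{j-i}$. In the complex case it is $\pm P_{j-i}$
plus a combination of smaller $P_{j'}$ with coefficients in $\Omega_*^\theta$, because the $P_{j'}$, $j'\leq j-i$, form a basis of
$\Omega^\theta_*(\CP^{j-i})$. Thus, if $z$ has filtration at most $s$,
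$$\mu^*e\cap(P_{j+m}\times z)=\pm P_j\times z+\sum P_{j'}\times z' .$$
In each term of the sum, either $z'$ has filtration less than $s$, or it has filtration at most $s$ and $j'<j$.

By induction on $s$, and on $j$ for fixed $s$, every $P_j\times z$ is the cap product of $\mu^*e$ with a sum of classes $P_{j'}\times z'$
with $j'\geq m$. Apply this to $P_0\times y$ and push forward by $\mu$. This gives $x'$.

\medskip
{\it Step 4: the induction.} We now have $e\cap(\widehat x-x')=0$ in $\Omega_*(B)$. By the Gysin sequence, $\widehat x-x'$ comes from the
sphere bundle $(\widehat X\times S(V))_{\widehat H}$. The circle acts freely on $\widehat X\times S(V)$. Its quotient is
$$X'=\big((X\times S(V))/C\big)\cup\big(F_+\times(D^2\times S(V))/S^1\big).$$
Triangulate the smooth $H/C$-manifold $(D^2\times S(V))/S^1$ equivariantly, and lift the triangulation of its boundary $S(V)/C$ to $S(V)$.
This makes $X'$ a finite simplicial $H/C$-complex of dimension at most $d+2m$.

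The bundle $E$ and the $r+1$ marked bundles and sections descend to $X'$. A principal $\widehat H$-bundle with an equivariant map to
$\widehat X\times S(V)$ is the same thing as a principal $H/C$-bundle with an equivariant map to $X'$. So the sphere bundle and $X'_{H/C}$ have
the same cobordism groups and the same collapsible classes. Put
\begin{equation}\label{rec}
n_0(H,d,r)=n_0(H/C,\,d+2m,\,r+1).
\end{equation}
If $n\geq n_0(H,d,r)$, then $\widehat x-x'$ is collapsible by the induction hypothesis. Hence $\widehat x$ is collapsible, and by Step 1 so is $x$.

\QED

\section{Proof of Theorems 1, 2 and 3 and final remarks}

We will use the following standard consequence of surgery theory. Let $\theta$ be $SO$ or $Spin$. Let $M$ be a connected manifold of dimension
$n\geq5$ representing a class in $\Omega^\theta_n(B,E)$, and suppose that the structure map $M\to B\times B\theta$ is 2-connected. Then $M$ is
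obtained from any other representative by surgeries of codimension at least three \cite{GL,RS,HJ}.

Such surgeries do not decrease $Y^-$, and neither does connected sum with a manifold of non-negative Yamabe invariant. This is the theorem of
Petean and Yun \cite{PY}, together with \cite{GL} in the positive case. Combining these facts with the theorem of Paternain and Petean, we get:

\begin{lemma}
Let $M$ be as above. If $[M]$ is collapsible, then $Y(M)\geq0$. If $N$ is connected and $[M]-[N]$ is collapsible, then $Y^-(M)\geq Y^-(N)$.
\end{lemma}

Let $\pi=\pi_1(M)$. If $M$ is spin, the lemma applies with $B=B\pi$, $\theta=Spin$ and $E=0$. If $M$ is totally non-spin, it applies with
$B=B\pi$, $\theta=SO$ and $E$ the real line bundle determined by $w_1(M)$. In this section the marking is empty unless we say otherwise.

\medskip
Proof of Theorem 1: Choose a torsion-free normal subgroup $\pi_0\subset\pi$ of finite index, and put $G=\pi/\pi_0$. By a theorem of Serre
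\cite[VIII.11]{Brown}, $\pi$ acts properly on a contractible simplicial complex of some finite dimension $d$. Let $X$ be its quotient by $\pi_0$,
subdivided if necessary. Then $X_G\simeq B\pi$, and $E$ comes from an equivariant bundle on $X$.

Let $n(\pi)$ be the largest of $5$ and the numbers $n_0(H,d,0)$, where $H$ runs over the Sylow subgroups of $G$ and the trivial group. Suppose that
$n\geq n(\pi)$. By Lemmas 5 and 3(b), it is enough to show that all of $\Omega_n(X_G)$ is collapsible, in the two cases of Section 4.

Let $p$ be any prime and $H$ a Sylow $p$-subgroup, possibly trivial. Every class in $\Omega_n(X_H)$ comes from a finite $H$-subcomplex of $X$, so it is
collapsible by Theorem 5. By the transfer, $\Omega_n(X_H)\to\Omega_n(X_G)$ is onto after localizing at $p$. (This reduction to Sylow subgroups is due to
Kwasik and Schultz \cite{KwS}.) So the quotient of $\Omega_n(X_G)$ by the collapsible classes vanishes at every prime, and is zero.

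If $\pi$ is finite, we take $X$ to be a point. Let $|H|=h=p^e>1$, and let $d_0=0,d_1,\dots,d_e$ be the dimensions which appear in the recursion
(\ref{rec}). By (\ref{km}), $d_1=2(p+2)h/p\leq4h$. At each later step $d_i\geq q$, because $d_i$ is at least twice the previous value of $q$. Hence
$k=d_i+1$, and
$$d_{i+1}+1=(d_i+1)(1+2p^{e-i-1})\leq(d_i+1)\,h .$$
Therefore $n_0(H,0,0)=d_e+1\leq5h^e\leq5\,|\pi|^{\log_2|\pi|}$.

\QED

Proof of Theorem 2: Part (a) follows at once from Theorem 4 and Lemma 5.

For (b), by the transfer and Lemmas 5 and 3(b), it is enough to prove the following. {\it If $A$ is a finitely generated abelian group, then every class
$x\in\Omega_n^{Spin^c}(BA)$, $n>0$, is collapsible.} We use induction on the number of cyclic factors. The trivial group is covered by Theorem 4.

If $A=\Z\times A'$, then $x=x_0+S^1\times z$, with $x_0$ and $z$ coming from $BA'$. The first term is collapsible by induction. The second is collapsible by
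rotation of the circle.

If $A=\Z_m\times A'$, mark $B=\CP^\infty\times BA'$ by $L_1=\OO(m)$ and $\tau_1=0$. Then $B^\circ\simeq BA$. The image of $x$ in $\Omega_n^{Spin^c}(B)$ can be
written as
$$\sum_j\CP^j\times z_j,\qquad z_j\in\Omega^{Spin^c}_{n-2j}(BA').$$
If $n=2j$, then $z_j$ is the integer $\langle c_1(\OO(1))^j,x\rangle$. It is zero, because $c_1(\OO(1))$ is a torsion class on $BA$.

Every other $z_j$ is collapsible by induction. Give $\CP^j\times z_j$ the T-structure of the second factor. It is adapted to sections in general position of
$\OO(m)$ and of $K$ on the first factor, together with the given section of $K$ on the second. By Lemma 2, $\CP^j\times z_j$ is collapsible. By Lemma 3(a), so is $x$.

\QED

Proof of Theorem 3: Take $B=M$, $\theta=Spin$, and let $E$ be a stable normal bundle of $M$. The identity of $M$ represents a class in $\Omega_n^{Spin}(M,E)$, and
$M\to M\times BSpin$ is 2-connected. By hypothesis $TN\oplus f^*E$ admits a spin structure. We choose it so that $f$ has the same fundamental class as the
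identity. By Theorem 4, $[M]-[N]$ is collapsible, and Lemma 5 gives $Y^-(M)\geq Y^-(N)$.

A homotopy equivalence has degree one and preserves Stiefel-Whitney classes. Applying the inequality to it and to its inverse gives the last statement.

\QED

\noindent
{\it Remark}: Our results determine the invariant whenever positive scalar curvature is obstructed. For instance, a spin manifold as in Theorem 1 or 2 whose Dirac
operator, twisted by a flat unitary bundle, has non-zero index has $Y=0$.

\vspace{.3cm}\noindent
{\it Remark}: If $\pi$ is torsion-free, Theorem 2(a) shows that one can take $n(\pi)=\max\{5,\mbox{cd}\,\pi+1\}$. By \cite{OpenAI}, closed spin hyperbolic manifolds
show that this cannot be lowered when $\mbox{cd}\,\pi\geq5$. So for infinite groups the dependence of $n(\pi)$ on $\pi$ is necessary.

\vspace{.3cm}\noindent
{\it Remark}: One would like to know whether every closed manifold of dimension at least five with finite fundamental group has $Y\geq0$. We have neither proved nor
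disproved this, and two cases remain.

The first is the range $5\leq n<n(\pi)$ when some Sylow subgroup is not abelian. The size of the group enters our proof through Step 3. There we need $\CP^j$ to have
enough coordinate hyperplanes to represent $\OO(p)$ and the other marked bundles by invariant divisors. We do not know whether $n(\pi)$ can be bounded over all finite groups.

The second is that of manifolds which are not spin but have spin universal cover. Theorem 3 includes them. So does the proof of Theorem 2(a), when $w_1(M)$ and $w_2(M)$
are the classes of a vector bundle over $B\pi$. Theorem 1 does not. The analogue of (F1) for such manifolds is the subject of \cite{HJ}, where it is left open.

\end{document}
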